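\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\lcm}{lcm}

\title[A short proof of the exponent $3/4$]{A short proof of the exponent $3/4$ for the exceptional sets of
$K/n=1/x+1/y+1/z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $E_K(N)$ count the integers $2\le n\le N$ such that $K/n$ is not a sum of three unit fractions. Trybushnyi recently
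used a polymer gas to raise the exponent $2/3$ in Vaughan's bound for $E_K(N)$ to $3/4$, uniformly in $K$. We give a
short elementary proof of this theorem, with better constants:
\[
E_K(N)\le N\exp\Bigl(-\frac1{256}\Bigl(\frac{(\log N)^3}K\Bigr)^{1/4}\Bigr)\qquad\text{for }4\le K\le2^{-60}(\log N)^3 .
\]
We group the parametric solutions by the linear form $nc+a$ that their modulus divides. At the large primes these forms
may be treated as independent, at a total cost of a factor $2$, and one variance estimate then controls the whole sieve.
A shift in the usual parametrization deals with the small prime factors of $n$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $K\ge4$ be an integer. A positive integer $n$ is \emph{representable} if
\begin{equation}\label{eq:ES}
\frac Kn=\frac1x+\frac1y+\frac1z
\end{equation}
for some positive integers $x,y,z$, and an \emph{exception} otherwise. Conjecturally $n=1$ is the only exception for
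$K=4$ (Erd\H{o}s and Straus) and for $K=5$ (Sierpi\'nski), and each $K$ has finitely many exceptions (Schinzel); see
\cite[\S1]{PW}. We write
\[
E_K(N)=\#\{2\le n\le N:\ n\text{ is an exception}\}.
\]

Vaughan \cite{Vaughan} deduced $E_K(N)\ll_KN\exp(-c_K(\log N)^{2/3})$ from the large sieve, and Pomerance and
Weingartner \cite[Theorem~1.3]{PW} worked out the dependence on $K$. These arguments sift by prime moduli, for which
Dahan \cite{Dahan} identified $2/3$ as the limit of the method. With composite moduli, Dahan \cite{Dahan57} gives
$E_4(N)\ll N\exp(-c(\log N)^{5/7}(\log\log N)^{-2/7})$. The exponent $3/4$, with uniformity in $K$ and explicit
constants, is due to Trybushnyi \cite{Try}. That proof controls the correlations between composite moduli by a two-copy
polymer gas, the Koteck\'y--Preiss criterion, lattice point estimates and a summation over shapes of clusters. We show
that the theorem can be proved without these tools.

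\subsection{The result}

\begin{theorem}\label{thm:A}
Let $K\ge4$ and $N\ge2$ satisfy $2^{60}K\le(\log N)^3$. Then
\[
E_K(N)\le N\exp\Bigl(-\frac{(\log N)^{3/4}}{256\,K^{1/4}}\Bigr).
\]
\end{theorem}

This contains both parts of \cite[Theorem~1.1]{Try}. Each of them assumes at least $2^{85}K\le\lfloor\log_2N\rfloor^3$,
which implies $2^{82}K\le(\log N)^3$, and in place of $256$ they have $24\cdot2^8=6144$ and $24\cdot2^{37/4}$. The case
$K=4$ reads as follows.

\begin{corollary}\label{cor:ES}
If $\log N\ge2^{21}$, then $E_4(N)\le N\exp\bigl(-(\log N)^{3/4}/363\bigr)$.
\end{corollary}

\subsection{The strategy}\label{sec:plan}

By a classical identity (see \cite[\S2]{ET}), $n$ is representable as soon as some $nc+a$ has a divisor
$u\equiv-1\pmod{Kac}$.

\emph{The balance.} If $a,c,u$ are at most $e^{O(L)}$, the expected number of such divisors, called the \emph{mass}, has
order $L^3/K$. A sieve weight of degree $k\asymp L^3/K$ should then save a factor $e^{-k}$, with a remainder $e^{O(kL)}$.
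The constraint $kL\ll\log N$ allows $k\asymp((\log N)^3/K)^{1/4}$.

\emph{The obstructions.} Moduli with a common factor give dependent conditions. Moreover, an $n$ with many small prime
factors has fewer moduli available. We deal with these two problems as follows.

\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item \emph{A shifted congruence} (\S\S\ref{sec:family}--\ref{sec:mass}). We take $u=sv$, where $s$ is much smaller than
$a$ and every prime of $v$ is much larger than $ac$. We also replace the residue $-1$ by $-\gcd(s,a)$. The mass,
conditioned on $n$ modulo all the $s$, is then nearly the same for \emph{every} $n$.
\item \emph{Independent forms} (\S\ref{sec:indep}). A large prime divides at most one of the forms $nc+a$. The pattern of
these divisibilities is an array of independent random variables, conditioned on an event of probability at least
$\frac12$. For an upper bound we can drop the conditioning.
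\item \emph{A multilinear weight} (\S\ref{sec:sieve}). Our weight is the square of an elementary symmetric polynomial
with one centred variable per form. Only the variances enter its mean, so inside one form we need only consider pairs
of moduli.
\end{enumerate}

The balance, the splitting of $u$ into a small and a rough part, the conditioning on the small part, and the transfer of
a square weight from a full period to $[1,N]$ are all in \cite{Try}. The closest precedent for (ii) is the sieve of
\cite{Dahan57}. There $v$ is a prime supplied by the Bombieri--Vinogradov theorem, and after conditioning on the
cofactors the events are disjoint at each prime and independent at different primes. Writing a dependent family as a
conditioned independent one is a standard device \cite{AT}, as is the second moment of a symmetric polynomial in (iii);
see for instance \cite[\S3]{GY}. What is new here is the shift in (i) and the use of independence between forms, which
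lets $v$ be composite.

\subsection{Organization and conventions}\label{sec:conv}
We choose the moduli in \S\ref{sec:family}, evaluate their mass in \S\ref{sec:mass}, pass to independent variables in
\S\ref{sec:indep}, and prove Theorem~\ref{thm:A} in \S\ref{sec:sieve}. Section~\ref{sec:disc} compares the argument with
that of \cite{Try}. Appendix~\ref{app:rough} proves a standard sieve estimate with the constants we need. The only
result quoted from the literature is an explicit form of Mertens' theorem, stated there.

The letter $p$ denotes a prime, $\varphi$ is Euler's function, and $\one[\cdot]$ is an indicator. The number of members
of a class modulo $q$ in $(A,x]$ differs from $(x-A)/q$ by at most $1$, so partial summation gives
\begin{equation}\label{eq:harm}
\Biggl|\sum_{\substack{A<m\le B\\ m\equiv b\ (\mathrm{mod}\ q)}}\frac1m-\frac1q\log\frac BA\Biggr|\le\frac1A
\qquad(0<A<B).
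\end{equation}
The parameters are real numbers
\begin{equation}\label{eq:par}
L\ge25,\qquad S=e^L,\qquad Q=S^{10},\qquad\text{subject to }K\le S.
\end{equation}
The level $L$ is chosen in \S\ref{sec:level}.

\subsection{Verification and AI declaration}
The argument and the text were produced by Claude (Anthropic). The proof is meant to be checked by hand. Unlike that of
\cite{Try}, it has not been formalized.

\section{The family of moduli}\label{sec:family}

\begin{lemma}[Shifted Type II solutions]\label{lem:identity}
Let $a,c,g,n,u$ be positive integers with $g\mid a$, $u\equiv-g\pmod{Kac}$ and $u\mid nc+a$. Then \eqref{eq:ES} has a
solution.
\end{lemma}

\begin{proof}
Write $u+g=Kacd$ and $nc+a=bu$, with $b,d\ge1$. Then $Kabcd=nc+a+bg$, so
\[
\frac Kn=\frac1{abd}+\frac1{bcdn}+\frac1{(a/g)cdn}.\qedhere
\]
\end{proof}

\emph{Rough numbers.} Call a prime \emph{large} if it lies in $(Q,Q^{19}]$. Let $\R$ be the set of squarefree integers
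in $(Q^{18},Q^{19}]$ composed of large primes. A member of $\R$ has at most $18$ prime factors. No member divides
another, because the quotient would lie strictly between $1$ and $Q$. The next lemma is a case of the fundamental lemma
of sieve theory, and is proved in Appendix~\ref{app:rough}.

\begin{lemma}[Rough numbers in a progression]\label{lem:rough}
If $1\le q\le S^6$ and $\gcd(b,q)=1$, then
\[
\sum_{v\in\R,\ v\equiv b\ (\mathrm{mod}\ q)}\frac1v\ \ge\ \frac1{4\varphi(q)}.
\]
\end{lemma}

\emph{Forms.} Put
\[
\T=\{(a,c)\in\mathbb Z^2:\ S^3<a\le S^4,\ 1\le c\le S,\ \gcd(a,c)=1\},\qquad J=\#\T\le S^5,
\]
and $f_t(n)=nc+a$ for $t=(a,c)\in\T$. For a divisor $d$ of a member of $\R$, and for $V\subseteq\R$, let
\[
\rho(d)=\prod_{p\mid d}\frac1{p-J+1},\qquad\rho(V)=\sum_{v\in V}\rho(v).
\]
This small perturbation of $1/d$ is chosen for Lemma~\ref{lem:decouple}. As $J/Q\le S^{-5}$ and
$(1-S^{-5})^{18}\ge\frac12$,
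\begin{equation}\label{eq:rho}
1/d\le\rho(d)\le2/d.
\end{equation}

\emph{Multipliers.} A \emph{multiplier} of $t=(a,c)\in\T$ is an integer $1\le s\le S$ prime to $Kc$. For such an $s$
put $g=\gcd(s,a)$ and
\[
\R_{t,s}=\{v\in\R:\ sv\equiv-g\ (\mathrm{mod}\ Kac)\}.
\]
Since $g=\gcd(s,Kac)$, the congruence says that $v$ lies in one reduced class modulo $q=Kac/g$, and $S^2\le q\le S^6$.
We now cut these sets down, so that they become disjoint and have nearly equal weights.

\begin{lemma}[Disjoint sets]\label{lem:select}
Let $t=(a,c)\in\T$ and $w_t=1/(4a\varphi(Kc))$. There are pairwise disjoint sets $V_{t,s}\subseteq\R_{t,s}$, one for
each multiplier $s$ of $t$, such that $0.95\,w_t\le\rho(V_{t,s})\le w_t$.
\end{lemma}

\begin{proof}
We choose the sets in increasing order of $s$. Since $\varphi(Kac/g)\le(a/g)\varphi(Kc)$, Lemma~\ref{lem:rough} and
\eqref{eq:rho} give $\rho(\R_{t,s})\ge gw_t$.

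Suppose that $v\in\R_{t,s}\cap V_{t,s'}$ with $s'<s$, and let $g'=\gcd(s',a)$. Then $sg'\equiv-ss'v\equiv s'g\pmod a$.
Both $sg'$ and $s'g$ lie in $[1,S^2]$, and $a>S^2$, so they are equal. Thus $s'$ is a multiple of $s/g$ smaller than $s$,
and there are at most $g-1$ such $s'$.

The unused part of $\R_{t,s}$ therefore has weight at least $gw_t-(g-1)w_t=w_t$. Let $V_{t,s}$ be a maximal subset of it
with weight at most $w_t$. The lower bound follows from maximality, as each $\rho(v)\le2Q^{-18}\le w_t/20$.
\end{proof}

For $n\in\mathbb Z$ and $t\in\T$, let $V_t(n)$ be the union of the $V_{t,s}$ over the multipliers $s$ of $t$ that divide
$f_t(n)$, and put
\[
m_t(n)=\rho(V_t(n)),\qquad Y_t(n)=\#\{v\in V_t(n):\ v\mid f_t(n)\}.
\]
Both $V_t(n)$ and $m_t(n)$ depend only on $n$ modulo $W=\lcm(1,\dots,\lfloor S\rfloor)$. If $v\in V_{t,s}$ is counted by
$Y_t(n)$, then $sv\mid f_t(n)$, because $\gcd(s,v)=1$. Lemma~\ref{lem:identity} with $u=sv$ shows that
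\begin{equation}\label{eq:vanish}
Y_t(n)=0\qquad\text{for every exception $n$ and every $t\in\T$.}
\end{equation}

\section{The mass}\label{sec:mass}

\begin{proposition}[Mass]\label{prop:mass}
There is a number $M\ge L^3/(7K)$ such that, for every $n\in\mathbb Z$,
\[
0.9\,M\le\sum_{t\in\T}m_t(n)\le1.1\,M.
\]
\end{proposition}

\begin{proof}
\emph{The sum over $a$.} By Lemma~\ref{lem:select}, $\sum_tm_t(n)$ lies between $0.95\,\Sigma$ and $\Sigma$, where
\[
\Sigma=\sum_{c\le S}\ \sum_{\substack{s\le S\\ \gcd(s,Kc)=1}}\frac1{4\varphi(Kc)}
\sum_{\substack{S^3<a\le S^4\\ \gcd(a,c)=1,\ s\mid nc+a}}\frac1a .
\]
Whatever $n$ is, $a$ runs over exactly $\varphi(c)$ classes modulo $sc\le S^2$. By \eqref{eq:harm} the inner sum differs
from $\varphi(c)L/(sc)$ by at most $\varphi(c)S^{-3}$, a relative error below $0.01$. This gives both inequalities, with
\[
M=\frac L4\sum_{c\le S}\frac{\varphi(c)}{c\,\varphi(Kc)}\sum_{\substack{s\le S\\ \gcd(s,Kc)=1}}\frac1s .
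\]

\emph{The sums over $s$ and $c$.} Let $H=\sum_{m\le S}1/m\ge L$. Splitting off the part of $m$ composed of primes of $Kc$
gives the first bound below, and the identity $m=\sum_{c\mid m}\varphi(c)$ gives the second:
\[
H\le\frac{Kc}{\varphi(Kc)}\sum_{\substack{s\le S\\ \gcd(s,Kc)=1}}\frac1s,\qquad
H=\sum_{cd\le S}\frac{\varphi(c)}{(cd)^2}\le\zeta(2)\sum_{c\le S}\frac{\varphi(c)}{c^2}.
\]
Hence $M\ge\frac{L^2}{4K}\sum_{c\le S}\varphi(c)/c^2\ge L^3/(4\zeta(2)K)$, and $4\zeta(2)<7$.
\end{proof}

\section{Independence at the large primes}\label{sec:indep}

Let $P$ be the product of $W$ and all large primes, and let $n$ be uniformly distributed modulo $P$. We compare two
arrays of zeros and ones, with a row for each large prime $p$ and a column for each $t\in\T$. The array $\xi$ has entries
$\xi_{p,t}=\one[p\mid f_t(n)]$. The array $\eta$ has independent entries with $\E\,\eta_{p,t}=\rho(p)$.

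\begin{lemma}[Decoupling]\label{lem:decouple}
The array $\xi$ is independent of $n\bmod W$, and $\E\,G(\xi)\le2\,\E\,G(\eta)$ for every function $G\ge0$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, $n\bmod W$ and the rows of $\xi$ are mutually independent. Fix a large prime $p$. It
divides no $c\le S$, so each entry of its row equals $1$ with probability $1/p$. Distinct pairs in $\T$ satisfy
$0<|ac'-a'c|\le S^5<p$, so $p$ cannot divide both $nc+a$ and $nc'+a'$. The row is therefore one of the $J$ unit vectors,
each with probability $1/p$, or zero, with probability $(p-J)/p$.

In the same row of $\eta$ the unit vectors are also equally likely, and the zero vector is $(1-\rho(p))/\rho(p)=p-J$
times as likely as each of them. So $\xi$ has the law of $\eta$ conditioned on the event that no row contains two ones.
Since $J^2\le Q$, this event fails with probability at most
\[
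\binom J2\sum_{p>Q}\frac1{(p-J+1)^2}\le\frac{J(J-1)}{2(Q-J)}\le\frac12 .\qedhere
\]
\end{proof}

\begin{lemma}[Second moment for one form]\label{lem:var}
Let $t\in\T$, $V\subseteq\bigcup_s\R_{t,s}$ and $Y=\sum_{v\in V}\prod_{p\mid v}\eta_{p,t}$. Then $\E\,Y=\rho(V)$ and
$\E\,Y^2\le1.1\,\rho(V)$.
\end{lemma}

\begin{proof}
Independence gives the first claim, and also
\[
\E\,Y^2=\sum_{v\in V}\rho(v)\sum_{v'\in V}\rho\Bigl(\frac{v'}{\gcd(v,v')}\Bigr).
\]
Fix $v$. The term $v'=v$ of the inner sum is $1$. For $v'\ne v$ write $v'=v_0d$ with $v_0=\gcd(v,v')$. Since
$v'\nmid v$, we have $d>1$, and so $Q<d\le Q^{19}$. There are at most $2^{18}$ choices for $v_0$, and at most $S$ choices
for a multiplier $s$ with $v'\in\R_{t,s}$. These choices confine $d$ to one class to a modulus $q\ge S^2$. By
\eqref{eq:rho} and \eqref{eq:harm}, the terms $v'\ne v$ add up to at most
\[
2^{18}S\cdot2\Bigl(\frac{18\log Q}{S^2}+\frac1Q\Bigr)\le2^{19}\cdot181\,Le^{-L}<0.1,
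\]
because $L\ge25$ and $e^{25}>7\cdot10^{10}$.
\end{proof}

\section{\texorpdfstring{The sieve weight: proof of Theorem~\ref{thm:A}}{The sieve weight: proof of Theorem 1.1}}
\label{sec:sieve}

\subsection{One level}

\begin{proposition}[One level]\label{prop:level}
Assume \eqref{eq:par}, and let $k$ be an integer with $1\le k\le L^3/(42K)$. Then for every $N\ge2$,
\[
E_K(N)\le2e^{-k}N+e^{390kL}.
\]
\end{proposition}

\begin{proof}
Let $M$ be as in Proposition~\ref{prop:mass}, so that $M\ge6k$. Put
\[
Z_t(n)=m_t(n)-Y_t(n),\qquad F(n)=\sum_{(t_1,\dots,t_k)}Z_{t_1}(n)\cdots Z_{t_k}(n),
\]
where the sum is over ordered $k$-tuples of distinct members of $\T$.

\emph{The weight at an exception.} If $n$ is an exception, then $Z_t(n)=m_t(n)$ by \eqref{eq:vanish}, and
$0\le m_t(n)\le Sw_t\le0.1$. Sum over $t_k$, then over $t_{k-1}$, and so on. Each sum omits fewer than $k$ members of
$\T$, so Proposition~\ref{prop:mass} gives
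\begin{equation}\label{eq:lower}
F(n)\ge(0.9M-0.1k)^k\ge(0.8M)^k .
\end{equation}

\emph{The mean over a period.} Let $n$ be uniform modulo $P$, and condition on $n\bmod W$. The sets $V_t=V_t(n)$ and the
numbers $m_t=m_t(n)$ are then fixed, and $F$ is a function of $\xi$, through
$Y_t=\sum_{v\in V_t}\prod_{p\mid v}\xi_{p,t}$. Replace $\xi$ by $\eta$, and call the results $\tilde Z_t$ and $\tilde F$.
The $\tilde Z_t$ depend on different columns of $\eta$, so they are independent. By Lemma~\ref{lem:var},
$\E\,\tilde Z_t=0$ and $\E\,\tilde Z_t^2\le1.1\,m_t$. In the expansion of $\E\,\tilde F^2$, a pair of tuples therefore
contributes only if one is a permutation of the other. Hence
\[
\E\,\tilde F^2\le k!\Bigl(\sum_t\E\,\tilde Z_t^2\Bigr)^k\le(1.21\,kM)^k,
\]
by Proposition~\ref{prop:mass}. This holds for every class modulo $W$, so Lemma~\ref{lem:decouple} yields
\begin{equation}\label{eq:mean}
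\E\,F^2\le2(1.21\,kM)^k .
\end{equation}

\emph{Transfer to $[1,N]$.} With $s$ running over the multipliers of $t$,
\[
Z_t(n)=\sum_s\sum_{v\in V_{t,s}}\bigl(\rho(v)\one[s\mid f_t(n)]-\one[sv\mid f_t(n)]\bigr).
\]
The $V_{t,s}$ are disjoint, so this is a combination of at most $2Q^{19}$ indicators of residue classes, with moduli
dividing $P$ and coefficients in $[-1,1]$. An intersection of such classes is empty or another such class. Thus $F^2$ is
a combination of the same kind, with at most $(2JQ^{19})^{2k}\le(2S^{195})^{2k}$ terms. The number of members of a class
in $[1,N]$ is within $1$ of $N$ times its density, and so
\begin{equation}\label{eq:transfer}
\sum_{1\le n\le N}F(n)^2\le N\,\E\,F^2+(2S^{195})^{2k}.
\end{equation}

\emph{Conclusion.} By \eqref{eq:lower}, \eqref{eq:mean} and \eqref{eq:transfer},
\[
E_K(N)\le2N\Bigl(\frac{1.21\,k}{0.64\,M}\Bigr)^k+\Bigl(\frac{2S^{195}}{0.8M}\Bigr)^{2k}.
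\]
As $M\ge6k\ge6$, the first fraction is less than $\frac13$ and the second is less than $S^{195}$.
\end{proof}

\subsection{The choice of the level}\label{sec:level}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put
\[
T=\Bigl(\frac{(\log N)^3}K\Bigr)^{1/4}\ge2^{15},\qquad k=\Bigl\lfloor\frac T{230}\Bigr\rfloor\ge142,\qquad
L=(42Kk)^{1/3}.
\]
Then $L^3\ge168\cdot142>25^3$ and $K\le L^3\le e^L$, so Proposition~\ref{prop:level} applies. From
$42\cdot400^3<230^4$ we get
\[
(400kL)^3=42\cdot400^3Kk^4\le KT^4=(\log N)^3 .
\]
Hence $390kL+k\le\log N$, and $E_K(N)\le3e^{-k}N\le3e\,Ne^{-T/230}$. The theorem follows, since
$T/230-T/256\ge14>\log(3e)$.
\end{proof}

\section{Discussion}\label{sec:disc}

\emph{Why no clusters appear.} In \cite{Try} the three logarithms in the mass come from $a$, $c$ and $d=(u+1)/(Kac)$, and
the roughness cutoff is a power of $L$. A prime above that cutoff can divide many forms at once, which is what links the
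moduli into clusters. Here the logarithms come from $a$, $c$ and $s$, and $v$ contributes only a constant factor. We can
therefore afford a cutoff as large as the square of the number of forms. Lemmas~\ref{lem:decouple} and~\ref{lem:var} then
do the work of the polymer gas, the key lemma and the cluster estimates.

\emph{The role of the shift.} A divisor of $nc+a$ that is $-1$ modulo $a$ must be prime to $n$. With $g=1$ alone, the sum
over $s$ in Proposition~\ref{prop:mass} would be restricted to $\gcd(s,n)=1$ and would depend on $n$. Allowing
$g=\gcd(s,a)$ restores the missing terms, and so replaces the reduction to unit classes in \cite{Try}.

\emph{Constants.} We have made no attempt to minimize $256$ or $2^{60}$. For the limits of square-sieve weights in an
independent model of the Type~II classes, see the discussion in \cite{Try}.

\appendix

\section{Rough numbers in a progression}\label{app:rough}

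We use the bounds
\begin{equation}\label{eq:mertens}
\prod_{p\le x}\Bigl(1-\frac1p\Bigr)^{-1}\ge\log x\quad(x\ge1),\qquad
\prod_{p\le x}\Bigl(1-\frac1p\Bigr)^{-1}\le3\log x\quad(x\ge2).
\end{equation}
The first holds because the product is at least $\sum_{m\le x}1/m$. Rosser and Schoenfeld \cite[(3.30)]{RS} show that the
product is less than $e^\gamma(\log x)(1+(\log x)^{-2})$ for $x>1$, where $\gamma$ is Euler's constant. This gives the
second bound for $x\ge5$. For $2\le x<5$ it follows from $2\le3\log2$ and $3\le3\log3$. The argument below is the
Brun--Hooley sieve \cite{Hooley,FH}.

\begin{proof}[Proof of Lemma~\ref{lem:rough}]
\emph{A minorant.} For $j\ge1$ let $B_j$ be the set of primes $p\nmid q$ with $Q^{2^{-j}}<p\le Q^{2^{1-j}}$. We keep only
the finitely many nonempty blocks. Let $\omega_j(v)$ count the primes of $B_j$ that divide $v$, and put
\[
I_j=\one[\omega_j=0],\qquad U_j=\sum_{i=0}^{2j+4}(-1)^i\binom{\omega_j}i,\qquad D_j=\binom{\omega_j}{2j+5}.
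\]
The Bonferroni inequalities say that $0\le I_j\le U_j\le I_j+D_j$. Replacing $U_j$ by $I_j$ one factor at a time, we get
\[
\prod_jI_j\ \ge\ \Phi:=\prod_jU_j-\sum_jD_j\prod_{i\ne j}U_i .
\]
Expand $\Phi(v)=\sum_{d\mid v}\lambda_d$. Each $d$ that occurs is prime to $q$ and has at most $2j+4$ primes from $B_j$,
apart from one extra prime in at most one block. It occurs only once, so $|\lambda_d|\le1$. Also $d\le Q^{17}$, since
$1+\sum_{j\ge1}(2j+4)2^{1-j}=17$.

\emph{Its mean.} Write a bar for the mean of a periodic function on $\mathbb Z$. By \eqref{eq:mertens},
\[
\overline U_j\ge\overline I_j=\prod_{p\in B_j}\Bigl(1-\frac1p\Bigr)\ge\frac16,\qquad\text{so}\qquad
\sum_{p\in B_j}\frac1p\le\log6<2 .
\]
It follows that
\[
\sum_j\overline D_j\le\sum_{j\ge1}\frac{2^{2j+5}}{(2j+5)!}\le\frac{2^7}{7!}\cdot\frac{18}{17}<\frac1{36}.
\]
Means multiply over distinct blocks, by the Chinese remainder theorem. Every prime of $q$ is at most $Q$, so
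\eqref{eq:mertens} gives
\[
\sum_d\frac{\lambda_d}d=\overline\Phi=\Bigl(1-\sum_j\frac{\overline D_j}{\overline U_j}\Bigr)\prod_j\overline U_j
\ge\frac56\prod_j\overline I_j\ge\frac{5q}{18\,\varphi(q)\log Q}.
\]

\emph{Conclusion.} Let $v$ run over the integers in $(Q^{18},Q^{19}]$ with $v\equiv b\pmod q$. They are prime to $q$, so
$\prod_jI_j(v)$ indicates those with no prime factor $\le Q$. Applying \eqref{eq:harm} to each modulus $qd$, we find
\[
\sum_v\frac1v\prod_jI_j(v)\ge\sum_v\frac{\Phi(v)}v\ge\frac{\log Q}q\,\overline\Phi-\frac{Q^{17}}{Q^{18}}
\ge\frac5{18\,\varphi(q)}-\frac1Q .
\]
The $v$ divisible by some $p^2$ with $p>Q$ contribute at most $(1+19\log Q)\sum_{p>Q}p^{-2}\le(2+38\log Q)/Q$. The two
losses together are at most $(3+380L)S^{-10}\le1/(36S^6)\le1/(36\varphi(q))$, and $\frac5{18}-\frac1{36}=\frac14$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} R.~Arratia and S.~Tavar\'e, \emph{Independent process approximations for random combinatorial structures},
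Adv. Math. \textbf{104} (1994), 90--154.

\bibitem{Dahan} B.~Dahan, \emph{Sieve dimension and search depth for the Erd\H{o}s--Straus conjecture,
$n\equiv1\pmod{24}$}, arXiv:2608.24035 (2026).

\bibitem{Dahan57} B.~Dahan, \emph{Composite witness sieves, Kneser--Plancherel containers, and the exponent $5/7$ for the
Erd\H{o}s--Straus conjecture}, arXiv:2611.08717 (2026).

\bibitem{ET} C.~Elsholtz and T.~Tao, \emph{Counting the number of solutions to the Erd\H{o}s--Straus equation on unit
fractions}, J. Aust. Math. Soc. \textbf{94} (2013), 50--105.

\bibitem{FH} K.~Ford and H.~Halberstam, \emph{The Brun--Hooley sieve}, J. Number Theory \textbf{81} (2000), 335--350.

\bibitem{GY} P.~Gopalan and A.~Yehudayoff, \emph{Inequalities and tail bounds for elementary symmetric polynomial with
applications}, arXiv:1402.3543 (2014).

\bibitem{Hooley} C.~Hooley, \emph{On an almost pure sieve}, Acta Arith. \textbf{66} (1994), 359--368.

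\bibitem{PW} C.~Pomerance and A.~Weingartner, \emph{Exceptions to the Erd\H{o}s--Straus--Schinzel conjecture},
arXiv:2511.16817 (2025).

\bibitem{RS} J.~B.~Rosser and L.~Schoenfeld, \emph{Approximate formulas for some functions of prime numbers}, Illinois J.
Math. \textbf{6} (1962), 64--94.

\bibitem{Try} D.~Trybushnyi, \emph{The exponent $3/4$ for the exceptional sets of the equations $K/n=1/x+1/y+1/z$},
arXiv:2611.14167 (2026).

\bibitem{Vaughan} R.~C.~Vaughan, \emph{On a problem of Erd\H{o}s, Straus and Schinzel}, Mathematika \textbf{17} (1970),
193--198.

\end{thebibliography}
\end{document}
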